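# A short proof that the Kazhdan–Lusztig basis is cellular in asymptotic type B

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geck proved that the Kazhdan–Lusztig basis of the Hecke algebra of type $B_n$ with weights $b>(n-1)a$ is cellular. We prove this directly from the basic multiplication rule and the Robinson–Schensted correspondence. The main step shows that a certain product of two basis elements is bar-invariant and has norm with leading term $1$, so that it is again a basis element up to sign. The description of the cells, previously an input, comes out of the same argument.

## 1. Introduction

Let $W$ be the group of signed permutations of $\{1,\dots,n\}$, with Coxeter generators $t=(1,-1)$ and $s_i=(i,i+1)$. Let $\Gamma$ be a totally ordered abelian group, let $A=\mathbb Z[\Gamma]=\bigoplus_\gamma\mathbb Ze^\gamma$, and let $K$ be the fraction field of $A$. Fix positive $a,b\in\Gamma$ with
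$$b>(n-1)a .$$
Let $H$ be the Hecke algebra over $A$, with standard basis $(T_w)$ and relations $(T_s-q_s)(T_s+q_s^{-1})=0$, where $q_t=e^b$ and $q_{s_i}=e^a$. Let $(C_w)$ be its Kazhdan–Lusztig basis, and let $\flat$ be the anti-involution $T_w\mapsto T_{w^{-1}}$.

Write $w\in W$ as the word $w(1)\cdots w(n)$. Let $w^+$ be the subword of positive entries, and $w^-$ the word of absolute values of the negative entries. Apply Schensted insertion to each, recording positions in $w$. This gives insertion tableaux $P(w)=(P^+,P^-)$ and recording tableaux $Q(w)=(Q^+,Q^-)$. The map $w\mapsto(P(w),Q(w))$ is a bijection onto the pairs of standard bitableaux of equal shape $\lambda=(\lambda^+,\lambda^-)$. Write $w(P,Q)$ for its inverse. Then $w(P,Q)^{-1}=w(Q,P)$.

Order the shapes by dominance, with a prime denoting the conjugate partition: $\kappa\le\lambda$ if, for all $j$,
$$\sum_{i\le j}\kappa^-_i\ge\sum_{i\le j}\lambda^-_i,\qquad |\kappa^-|+\sum_{i\le j}(\kappa^+)'_i\ge|\lambda^-|+\sum_{i\le j}(\lambda^+)'_i .$$
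Let $I_{\le\lambda}$ and $I_{<\lambda}$ be the spans of the $C_w$ with $w$ of shape $\le\lambda$ and $<\lambda$ respectively.

**Theorem.**

**(a)** *The basis $(C_{w(P,Q)})$ is cellular in the sense of Graham–Lehrer [GL]. That is, $C_{w(P,Q)}^\flat=C_{w(Q,P)}$, and for $h\in H$ and $P,Q$ of shape $\lambda$,*
$$h\,C_{w(P,Q)}\equiv\sum_{P'}r_h(P',P)\,C_{w(P',Q)}\pmod{I_{<\lambda}},\tag{1}$$
*with $r_h(P',P)\in A$ independent of $Q$.*

**(b)** *The left, right and two-sided cells are the fibres of $Q$, of $P$ and of the shape. The left cell modules are irreducible over $K$, and*
$$x\le_Ly\ \text{ and }\ x\sim_{LR}y\quad\Longrightarrow\quad x\sim_Ly.\tag{$\spadesuit$}$$
*Part (a) also holds if the shapes are ordered by $\le_{LR}$.*

### Previous work

The left cells and their irreducibility are due to Bonnafé–Iancu [BI]. The two-sided cells and the range $b>(n-1)a$ are due to Bonnafé [B], and the link with dominance to Geck–Iancu [GI]. Property $(\spadesuit)$, the independence of $Q$, and cellularity are Theorem 5.13, Theorem 6.3 and Corollary 6.4 of Geck [G2].

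Geck's proof starts from [BI], [B], induction of cells [G1] and the theory of cells in $\mathfrak S_n$ [KL]. It reduces $(\spadesuit)$ to a relative version for $\mathfrak S_n$, which is proved using geometric positivity and Lusztig's $\mathbf a$-function. For $\mathfrak S_n$ itself, Geck [G3] gave an algebraic proof of $(\spadesuit)$ using the Murphy basis, Schur elements and leading matrix coefficients; see also [GI, G4] for that method. All the treatments of type $B_n$ that I know start from [BI] and [B].

### What is new

The theorem is known; the contribution is the proof. It uses none of the results just listed. It needs no positivity, no $\mathbf a$-function, no previously constructed cellular basis and no knowledge of the representations of $H$. It treats all $b>(n-1)a$ at once, without specialisation.

All parts of the theorem follow from one factorisation,
$$C_{w(P,Q)}\equiv h_P\,C_d\,g_Q\pmod{I_{<\lambda}},$$
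where $d$ is a fixed element of shape $\lambda$ and $h_P,g_Q\in H$. Up to sign, this comes from Lemma 2, which holds for every finite Coxeter group. The proof occupies §§2–6. In §7 we add short proofs of two other principal results of [G2]: the canonical isomorphism and the relative form of $(\spadesuit)$.

Several ideas are borrowed. Recognising canonical basis elements up to sign by their norm comes from the work of Kashiwara and Lusztig on quantum groups; see [L3, §14.2]. Lemma 1 is a form of the triangularity argument behind [G1]. The left ideals in §4 are the permutation modules of Dipper–James–Murphy [DJM], whose generators were related to the Kazhdan–Lusztig basis in [B, §2] and [GIP]. We prove what we need about them.

## 2. Preliminaries

In this section $W$ may be any Coxeter group with positive weights. Let $\ell$ be the length, $<$ the Bruhat order, and $A_{<0}$ the $\mathbb Z$-span of the $e^\gamma$ with $\gamma<0$. The bar involution is the ring automorphism with $e^\gamma\mapsto e^{-\gamma}$ and $T_s\mapsto T_s^{-1}$. We use four elementary facts; see [L2] and [L4, Chs. 5, 6].

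* **(K1)** $C_w$ is the unique bar-invariant element of the form $T_w+\sum_{y<w}p_{y,w}T_y$ with all $p_{y,w}\in A_{<0}$. Moreover $C_w^\flat=C_{w^{-1}}$.
* **(K2)** If $ws<w$, then $C_wC_s=(q_s+q_s^{-1})C_w$. If $ws>w$, then $C_wC_s\in C_{ws}+\sum_{y<w}AC_y$. The same holds on the left.
* **(K3)** If $q_s=q_{s'}$ and $ws'<w<ws<wss'$, then $C_w$ has coefficient $1$ in $C_{ws}C_{s'}$. Indeed, by [L4, 6.3, 6.6] this coefficient is bar-invariant and congruent to $q_{s'}p_{w,ws}=1$ modulo $A_{<0}$.
* **(K4)** The $A$-bilinear form $(T_x,T_y)=\delta_{xy}$ satisfies $(hug,v)=(u,h^\flat vg^\flat)$, because multiplication by $T_s$ on either side has a symmetric matrix.

Call a submodule of $H$ *based* if it is spanned by some of the $C_w$. Then $x\le_Ly$ means that every based left ideal containing $C_y$ contains $C_x$. The preorders $\le_R$ and $\le_{LR}$ are defined likewise, and the cells are the associated equivalence classes.

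Call an element *monic at $w$* if it lies in
$$T_w+\sum_{\ell(y)<\ell(w)}A_{<0}T_y\;=\;C_w+\sum_{\ell(y)<\ell(w)}A_{<0}C_y .$$

**Lemma 1.** *Let $N\subseteq H$ be a bar-stable $A$-submodule spanned by elements $b_w$ $(w\in Z)$, where $b_w$ is monic at $w$. Then $N$ has basis $(C_w)_{w\in Z}$.*

*Proof.* Every nonzero element of $N$ involves some $C_w$ with $w\in Z$: expand it in the $b_w$ and take a longest $w$ that occurs. So it suffices to show that $C_w\in N$ for all $w\in Z$.

By induction on $\ell(w)$, we may remove from $b_w$ the shorter terms indexed by $Z$. This leaves $v=C_w+\sum_{y\notin Z}\alpha_yC_y\in N$ with $\alpha_y\in A_{<0}$. The element $v-\bar v\in N$ has no term indexed by $Z$, so it is zero. Hence $\alpha_y=\bar\alpha_y$, which forces $\alpha_y=0$. ∎

## 3. The product lemma

In this section $W$ is any finite Coxeter group. Let $I=I^\flat$ be a two-sided ideal with basis $(C_w)_{w\in E}$, and let $c_w$ be the image of $C_w$ in $H/I$. Fix $d\notin E$. For $u=hc_d$ and $v=c_dg$, put
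$$u\circ v=hc_dg=ug=hv .$$
The last two expressions show that this depends only on $u$ and $v$. It is left $H$-linear in $u$ and right $H$-linear in $v$, and $\overline{u\circ v}=\bar u\circ\bar v$.

**Lemma 2.** *Suppose that $Hc_d$ has basis $(c_x)_{x\in X}$, that $c_dH$ has basis $(c_y)_{y\in Y}$, and that $X\cap X^{-1}$ consists of one element $f$. Then:*

1. *for $x\in X$ and $y\in Y$ there is an element $x\circ y\in W\setminus E$ with $c_x\circ c_y=\pm c_{x\circ y}$;*
2. *$Hc_d$ is irreducible over $K$.*

*Proof.* We first transfer the form (K4) to $H/I$. By (K1), $(C_x,C_y)\in\delta_{xy}+A_{<0}$. So the Gram matrix $G$ of $(C_w)_{w\in E}$ has determinant $\Delta\in1+A_{<0}$. Over $K$ we therefore have $H=I\oplus I^\perp$, and $I^\perp$ is a left ideal by (K4). Let $p$ be the projection onto $I^\perp$, and define a form on $H/I$ by
$$\langle u,v\rangle=\Delta\cdot(pu,pv)=\Delta\cdot(u,v)-\sum_{w,w'\in E}(u,C_w)\,\operatorname{adj}(G)_{ww'}\,(C_{w'},v).$$
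The first expression gives $\langle hu,v\rangle=\langle u,h^\flat v\rangle$. The second gives $\langle c_x,c_y\rangle\in\delta_{xy}+A_{<0}$ for $x,y\notin E$.

Put $\mathrm N(u)=\langle u,u\rangle$. Suppose $u=\sum_{w\notin E}\alpha_wc_w\neq0$. Let $\gamma$ be the largest exponent occurring in any $\alpha_w$, and let $m_w\in\mathbb Z$ be the coefficient of $e^\gamma$ in $\alpha_w$. Then
$$\mathrm N(u)\ \text{ has leading term }\ \Bigl(\sum_w m_w^2\Bigr)e^{2\gamma}.\tag{2}$$

For $u\in Hc_d$, the element $u^\flat u$ lies in $Hc_d\cap(Hc_d)^\flat=Ac_f$. Write $u^\flat u=\beta(u)c_f$. Then
$$\mathrm N(u\circ c_dg)=\langle ug,ug\rangle=\langle g,u^\flat ug\rangle=\beta(u)\,\langle g,c_fg\rangle .$$
This is a function of $u$ times a function of $g$. Since $c_x\circ c_d=c_x$ and $c_d\circ c_y=c_y$, it follows that
$$\mathrm N(c_x\circ c_y)\,\mathrm N(c_d)=\mathrm N(c_x)\,\mathrm N(c_y).$$
Thus $\mathrm N(c_x\circ c_y)$ has leading term $1$. By (2), $c_x\circ c_y$ is some $\pm c_w$ plus a combination with coefficients in $A_{<0}$. It is bar-invariant, so that combination vanishes. This proves part 1.

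Now work over $K$. If $0\ne u\in Hc_d$, then $\beta(u)\langle1,c_f\rangle=\mathrm N(u)\neq0$ by (2). So every nonzero submodule of $Hc_d$ contains $c_f$. As $\mathrm N(c_f)\ne0$, a submodule and its orthogonal complement in $Hc_d$ cannot both be nonzero. This proves part 2. ∎

## 4. Based principal left ideals

We return to type $B_n$. Recall from [BB, §8.1] that
$$\ell(w)=\#\{i<j: w(i)>w(j)\}+\sum_{w(i)<0}|w(i)|,\tag{3}$$
and that $ws_i<w$ if and only if $w(i)>w(i+1)$. The number of letters $t$ in a reduced word for $w$ is the number of negative entries of $w$.

Fix $0\le l\le n$, and put
$$Z_l=\{w: w(1),\dots,w(l)<0\},\qquad \omega=(-l,\dots,-1,\,l+1,\dots,n).$$
The involution $\omega$ is the shortest element of $Z_l$. The next lemma is the only place where we use $b>(n-1)a$.

**Lemma 3.** *There is $z\in H$, commuting with all $T_{s_i}$ $(i\ne l)$, with the following properties. The left ideal $Hz$ is bar-stable and is spanned by the $T_wz$ $(w\in Z_l)$, and each of these is monic at $w$.*

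*Proof.* For $l=0$ take $z=1$. Otherwise let $B\supset B_0$ be the Hecke algebras of $W_l=\langle t,s_1,\dots,s_{l-1}\rangle$ and $\mathfrak S_l$. For $\rho\in\mathfrak S_l$ put $\rho'=\omega\rho\omega\in\mathfrak S_l$. Then $T_\omega T_\rho=T_{\omega\rho}=T_{\rho'}T_\omega$, so $T_\omega^2$ commutes with $B_0$.

Let $\pi:B\to B_0$ be the algebra homomorphism that fixes $B_0$ and sends $T_t$ to $e^b$. It commutes with bar and with $\flat$. By (K4), its adjoint $\pi^*:B_0\to B$ satisfies
$$h\,\pi^*(v)\,g=\pi^*\bigl(\pi(h)\,v\,\pi(g)\bigr)\qquad(h,g\in B).$$
Put $z=\pi^*(\pi(T_\omega^{-2}))$. It commutes with $B_0$. Being in $B$, it also commutes with $T_{s_i}$ for $i>l$. Moreover
$$Bz=B_0T_\omega z=\pi^*(B_0)=\{v\in B: hv=\pi(h)v\text{ for all }h\in B\}.$$
For the last equality, note that such a $v$ satisfies $(v,h)=(h^\flat v,1)=(v,\pi(h))$, so it is $\pi^*$ of its component in $B_0$. The last description shows that $Bz$ is bar-stable, and hence so is $Hz$.

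We claim that $T_{\sigma\omega}z$ is monic at $\sigma\omega$ for $\sigma\in\mathfrak S_l$. Write $w\in W_l$ as $x\rho$, with $\rho\in\mathfrak S_l$ and $x(1)<\dots<x(l)$, and put $y=\omega x^{-1}$. Since $\omega$ is the product of the longest elements of $W_l$ and $\mathfrak S_l$, we have $\ell(y)=\ell(\omega)-\ell(x)$. Hence $T_\omega=T_yT_x$, and the coefficient of $T_w$ in $T_{\sigma\omega}z$ is
$$\bigl(T_\sigma\pi(T_\omega^{-1}),\,\pi(T_w)\bigr)=\bigl(T_\sigma,\,\pi(T_xT_\rho T_\omega^{-1})\bigr)=\bigl(T_\sigma,\,\pi(T_y^{-1})\,T_{\rho'}\bigr).\tag{4}$$

If $x=\omega$, then (4) equals $\delta_{\sigma\rho'}=\delta_{\sigma\omega,w}$. Otherwise $k\ge1$ of the entries $x(1),\dots,x(l)$ are positive. By (3), $\ell(y)$ is their sum, which is at most $kl$. So a reduced word for $y$ has $k$ letters $t$ and $m\le k(l-1)$ other letters. Thus $\pi(T_y^{-1})$ is $e^{-kb}$ times a product of $m$ factors $T_{s_i}^{-1}$. Every exponent in (4) is therefore at most $ma-kb<0$. Also (4) vanishes unless $\ell(\rho)\le\ell(\sigma)+m$, in which case $\ell(w)\le\ell(\sigma\omega)-k$. This proves the claim.

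Finally, $H=\bigoplus_uT_uB$, where $u$ runs over the shortest representatives of the cosets $uW_l$. These are the $u$ with $0<u(1)<\dots<u(l)$, so $Z_l$ is the set of all $u\sigma\omega$. The elements $T_{u\sigma\omega}z=T_uT_{\sigma\omega}z$ span $Hz$ and are monic at $u\sigma\omega$. ∎

For $J\subseteq\{s_i:i\ne l\}$, let $w_J$ be the longest element of $W_J=\langle J\rangle$, and put
$$Z_{l,J}=\{w\in Z_l: ws<w\text{ for all }s\in J\}.$$

**Lemma 4.** *The left ideal $HC_{\omega w_J}$ has basis $(C_w)_{w\in Z_{l,J}}$.*

*Proof.* The left ideal $N=HzC_{w_J}$ is bar-stable and is spanned by the $T_wC_{w_J}z$ with $w\in Z_l$. The set $Z_l$ is a union of cosets $wW_J$, and $T_sC_{w_J}=e^aC_{w_J}$ for $s\in J$ by (K2). So we need only those $w$ that are shortest in their coset. For these, $T_wC_{w_J}z$ is monic at $ww_J$ by Lemma 3. By Lemma 1, $N$ has basis $(C_w)_{w\in Z_{l,J}}$.

The generator $T_\omega C_{w_J}z$ of $N$ is monic at $\omega w_J$, and $Z_{l,J}$ has no shorter element. So this generator equals $C_{\omega w_J}$. ∎

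## 5. Two facts about tableaux

We use three classical results; see [St, Ch. 7 and its Appendix 1].

* A word with distinct letters has the same descents as its recording tableau. Here $i$ is a descent of a tableau if $i+1$ lies in a lower row than $i$.
* Cut $\{1,\dots,|\mu|\}$ into intervals whose sizes are the parts of a partition $\mu$, in any order. Then exactly one standard tableau of shape $\mu$ has no descent inside an interval. (This is $K_{\mu\mu}=1$ and the symmetry of Kostka numbers.)
* (Knuth) Two words with distinct letters have the same insertion tableau if and only if they are connected by moves of the following kind: among three consecutive letters, exchange the smallest and the largest, if they are adjacent.

Call the orbits of $W_J$ on $\{1,\dots,n\}$ *blocks*. Say that $(l,J)$ has *type* $\lambda$ if the blocks in $\{1,\dots,l\}$ have as sizes the row lengths of $\lambda^-$, and the remaining blocks have as sizes the column lengths of $\lambda^+$, in any order.

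**Lemma 5.** *If $(l,J)$ has type $\lambda$, then every element of $Z_{l,J}$ has shape $\le\lambda$, and those of shape $\lambda$ form exactly one fibre of $Q$.*

*Proof.* Let $w\in Z_{l,J}$ have shape $\kappa$. It decreases on each block. So each block in $\{1,\dots,l\}$ fills a horizontal strip of $Q^-$, and each other block meets $Q^+$ in a vertical strip. Now $j$ horizontal strips of a diagram cover at most as many boxes as its first $j$ rows, and likewise for vertical strips and columns. Applying this to the $j$ largest blocks in $\{1,\dots,l\}$ gives the first inequality in $\kappa\le\lambda$. Counting the positions $1,\dots,l$ together with the $j$ largest remaining blocks gives the second.

An element of shape $\lambda$ lies in $Z_{l,J}$ if and only if $Q^-$ has entries $1,\dots,l$ and neither $Q^-$ nor the transpose of $Q^+$ has a descent inside a block. Exactly one $Q$ satisfies this. ∎

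Call $w$ *sorted* if its negative entries precede its positive entries. We consider two kinds of step $y\to y'$, both of which preserve $P$.

* A *Knuth step* is a Knuth move on three consecutive entries of the same sign. Its reverse is also a Knuth step. The pair $\{y,y'\}$ has the form $\{w,ws\}$ of (K3), with $\{s,s'\}=\{s_i,s_{i+1}\}$.
* A *shift* is a step $y'=ys_i$ with $y(i)<0<y(i+1)$. It increases the length.

By (K2) and (K3), for either kind of step,
$$C_{y'}\ \text{ has coefficient $1$ in }\ C_yC_s\ \text{ for some generator }s.\tag{5}$$

**Lemma 6.** *If $x$ is sorted and $P(w)=P(x)$, then a sequence of steps leads from $x$ to $w$. In particular $w\le_Rx$.*

*Proof.* Use Knuth steps to turn $x^-$ into $w^-$ and $x^+$ into $w^+$. Then use shifts to move the negative entries to their positions in $w$. The last assertion follows from (5). ∎

## 6. Proof of the theorem

We show by induction on $\lambda$ that $I_{\le\lambda}$ is a two-sided ideal and that (1) holds. By induction, $I=I_{<\lambda}=\sum_{\kappa<\lambda}I_{\le\kappa}$ is a based two-sided ideal. It is $\flat$-stable because inversion preserves shape. We work in $H/I$.

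Choose $(l,J)$ of type $\lambda$ and put $d=\omega w_J$. By Lemmas 4 and 5, $Hc_d$ has basis $(c_x)_{x\in X}$, where $X$ is a fibre of $Q$ consisting of sorted elements of shape $\lambda$. In particular $c_d\ne0$, so $d\in X$.

We have $d^{-1}=\omega w_{J'}$ with $J'=\omega J\omega$, and $(l,J')$ also has type $\lambda$. Applying $\flat$, we see that $c_dH$ has basis $(c_y)_{y\in Y}$, where $Y$ is the fibre of $P$ containing $d$, and that the elements of $Y^{-1}$ are sorted.

The set $X\cap X^{-1}$ consists of the single element $w(Q(d),Q(d))$. So Lemma 2 applies, and $c_x\circ c_y=\pm c_{x\circ y}$.

**Step 1: $x\circ y=w(P(x),Q(y))$.** Fix $x\in X$. The right ideal $c_xH=c_x\circ(c_dH)$ is spanned by the $c_{x\circ y}$ with $y\in Y$, so its preimage in $H$ is based. By Lemma 6, it contains $c_w$ whenever $P(w)=P(x)$. There are exactly $|Y|$ such $w$, so they account for all the $x\circ y$. Hence $P(x\circ y)=P(x)$. The same argument for $Hc_y$, with Lemma 6 applied to $y^{-1}$, gives $Q(x\circ y)=Q(y)$.

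**Step 2: the sign is $+$.** Fix $x$ and write $c_x\circ c_y=\varepsilon(y)c_{x\circ y}$. Then $\varepsilon(d)=1$. By Lemma 6, it suffices to show that $\varepsilon(y')=\varepsilon(y)$ for each step $y\to y'$ in $Y$.

Suppose not. Apply the right $H$-linear map $v\mapsto c_x\circ v$ to (5). We find that $c_{x\circ y'}$ has coefficient $-1$ in $c_{x\circ y}C_s$. By (K2), this forces
$$x\circ y'<x\circ y.\tag{6}$$
For a Knuth step, the reverse step gives the opposite inequality, a contradiction.

For a shift, let $\nu(w)$ be the sum of the positions of the negative entries of $w$. It depends only on $Q(w)$, so Step 1 gives $\nu(x\circ y')=\nu(x\circ y)+1$. But by (3), applied to inverses, $\nu(w)$ is the length of the shortest element of $\mathfrak S_nw$. It is therefore weakly increasing in the Bruhat order [BB, Prop. 2.5.1]. This contradicts (6).

**Step 3: cellularity.** We have proved that
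$$c_x\circ c_y=c_{w(P(x),Q(y))}\qquad(x\in X,\ y\in Y).\tag{7}$$
Hence $I_{\le\lambda}/I=Hc_dH$, and $I_{\le\lambda}$ is a two-sided ideal. Define $r_h$ by
$$hc_x=\sum_{x'\in X}r_h(P(x'),P(x))\,c_{x'} .$$
Applying the left $H$-linear map $u\mapsto u\circ c_y$ and using (7) gives (1). This completes the induction. Together with (K1), it proves (a).

**Step 4: cells.** By (1), each fibre of $Q$ of shape $\lambda$ spans a left ideal of $H/I_{<\lambda}$ isomorphic to $Hc_d$. By Lemma 2 this ideal is irreducible over $K$, so no nonempty proper subset of the fibre spans a left ideal. Hence, for $w,w'$ of the same shape,
$$w\le_Lw'\iff Q(w)=Q(w').$$
By inversion, the same holds with $\le_R$ and $P$. So any two elements of the same shape satisfy $w(P,Q)\sim_Rw(P,Q')\sim_Lw(P',Q')$. Conversely, the shape is constant on two-sided cells, since each $I_{\le\lambda}$ is a based ideal. This gives the description of the cells, irreducibility and $(\spadesuit)$.

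Finally, every $C_w$ occurring in $hC_{w'}$ has $w\le_Lw'$. So the error terms in (1) belong to two-sided cells strictly below $\lambda$ for $\le_{LR}$. This proves (b). ∎

The same proof works for $\mathfrak S_n$, where Lemma 3 and the shifts are not needed.

## 7. Two complements

### The canonical isomorphism

Let $R=\mathbb Q[\Gamma]$, and let $C^1_w\in\mathbb QW$ be the specialisation of $C_w$ under $e^\gamma\mapsto1$. Identify the $R$-modules $H_R=R\otimes_AH$ and $RW$ by $C_w\mapsto C_w^1$. The following is [G2, Theorem 7.8], the analogue of Lusztig's theorem in [L1].

**Corollary 7.** *There is a unique $R$-algebra homomorphism $\Phi:H_R\to RW$ such that, for all $h$ and $x$, the difference $hC_x-\Phi(h)C^1_x$ involves only basis elements indexed by $y<_{LR}x$. It specialises to the identity and is an isomorphism over $K$. The coefficients of $\Phi(C_w)$ are bar-invariant.*

*Proof.* Let $n_\lambda$ be the number of standard bitableaux of shape $\lambda$. The matrices $r_h$ define a homomorphism $r:H_R\to\prod_\lambda\operatorname{Mat}_{n_\lambda}(R)$. It specialises to $r^1:\mathbb QW\to\prod_\lambda\operatorname{Mat}_{n_\lambda}(\mathbb Q)$. By (1), $\ker r^1$ is a nilpotent ideal, so it is zero by Maschke's theorem. Since $\sum n_\lambda^2=|W|$, the map $r^1$ is an isomorphism.

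Extend $r^1$ to $RW$. By the theorem, the condition on $\Phi$ says exactly that $r^1\Phi=r$, so $\Phi=(r^1)^{-1}r$. This specialises to the identity, so its determinant is nonzero. The entries of $r(C_w)$ are structure constants of a bar-invariant basis, hence bar-invariant. ∎

### The relative form of $(\spadesuit)$

We did not need this result, but Lemma 1 gives a short proof of it. Let $(W,S)$ be any Coxeter system with positive weights, and let $J\subseteq S$. Let $H_J$ be the Hecke algebra of $W_J$, and $D$ the set of shortest representatives of the cosets $W_Jw$. Let $\le_{L,J}$ be the preorder on $W$ defined by left multiplication by the $C_s$ with $s\in J$.

**Proposition 8.** *Suppose that $q_s=q$ for all $s\in J$ and that $(\spadesuit)$ holds in $W_J$. Let $u,v$ lie in the same two-sided cell $\mathbf c$ of $W_J$, and let $x,y\in D$. If $ux\le_{L,J}vy$, then $x=y$ and $u\sim_Lv$ in $W_J$.*

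For bounded integral groups with equal parameters, $(\spadesuit)$ is Lusztig's theorem [L4, Ch. 15], which [G2] also takes as input. So the proposition gives [G2, Theorem 4.8]. The splitting of $C_s$ used below goes back to [L1].

*Proof.* Let $N\supset N'$ be the ideals of $H_J$ spanned by the $C_w$ with $w\le_{LR}v$ and $w<_{LR}v$ respectively. The module $NH$ is bar-stable and is spanned by the elements $C_wT_{x'}$ with $C_w\in N$ and $x'\in D$. These are monic at $wx'$. So $NH$ is based by Lemma 1, and so is $N'H$.

Put $M=N/N'$ and $\widetilde M=NH/N'H=M\otimes_{H_J}H$, and write $c_w$ for the image of $C_w$. Then $\widetilde M$ has the two bases $(c_{wx'})$ and $(c_wT_{x'})$, indexed by $\mathbf c\times D$. They have the same $A_{<0}$-span $\widetilde M_{<0}$, and they agree modulo it.

For $s\in J$, left multiplication by $C_s$ on $M$ is $(q+q^{-1})\varphi_0+\varphi_1$. Here $\varphi_0$ is the projection onto the span of the $c_w$ with $sw<w$, and $\varphi_1$ has an integer matrix [L4, 6.5, 6.6]. By $(\spadesuit)$ and inversion, each right cell in $\mathbf c$ spans a right submodule of $M$. Left descent sets are constant on right cells [L4, 8.6]. So $\varphi_0$ is right $H_J$-linear, and hence so is $\varphi_1$.

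For $\varphi\in\{\varphi_0,\varphi_1\}$, the map $\varphi\otimes1$ commutes with bar and preserves $\widetilde M_{<0}$. Therefore
$$(\varphi\otimes1)(c_{wy})=\sum_{w'\in\mathbf c}\varphi_{w'w}\,c_{w'y},$$
since the difference is bar-invariant and lies in $\widetilde M_{<0}$. So $C_s$ acts on $(c_{wy})_{w\in\mathbf c}$ by the same matrix as on $(c_w)_{w\in\mathbf c}$.

A chain witnessing $ux\le_{L,J}vy$ stays in $\mathbf cD$, because $NH$ and $N'H$ are based left $H_J$-modules. Hence $x=y$ and $u\le_Lv$, and $(\spadesuit)$ gives $u\sim_Lv$. ∎

## References

* [B] C. Bonnafé, *Two-sided cells in type B (asymptotic case)*, J. Algebra 304 (2006), 216–236.
* [BB] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.
* [BI] C. Bonnafé and L. Iancu, *Left cells in type $B_n$ with unequal parameters*, Represent. Theory 7 (2003), 587–609.
* [DJM] R. Dipper, G. James and E. Murphy, *Hecke algebras of type $B_n$ at roots of unity*, Proc. London Math. Soc. 70 (1995), 505–528.
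* [G1] M. Geck, *On the induction of Kazhdan–Lusztig cells*, Bull. London Math. Soc. 35 (2003), 608–614.
* [G2] M. Geck, *Relative Kazhdan–Lusztig cells*, arXiv:math/0504216.
* [G3] M. Geck, *Kazhdan–Lusztig cells and the Murphy basis*, arXiv:math/0504217.
* [G4] M. Geck, *On Iwahori–Hecke algebras with unequal parameters and Lusztig's isomorphism theorem*, arXiv:0711.2522.
* [GI] M. Geck and L. Iancu, *Lusztig's $a$-function in type $B_n$ in the asymptotic case*, arXiv:math/0504213.
* [GIP] M. Geck, L. Iancu and C. Pallikaros, *Specht modules and Kazhdan–Lusztig cells in type $B_n$*, arXiv:0704.1846.
* [GL] J. Graham and G. Lehrer, *Cellular algebras*, Invent. Math. 123 (1996), 1–34.
* [KL] D. Kazhdan and G. Lusztig, *Representations of Coxeter groups and Hecke algebras*, Invent. Math. 53 (1979), 165–184.
* [L1] G. Lusztig, *On a theorem of Benson and Curtis*, J. Algebra 71 (1981), 490–498.
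* [L2] G. Lusztig, *Left cells in Weyl groups*, Lecture Notes in Math. 1024, Springer, 1983, 99–111.
* [L3] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.
* [L4] G. Lusztig, *Hecke Algebras with Unequal Parameters*, CRM Monograph Series 18, AMS, 2003.
* [St] R. Stanley, *Enumerative Combinatorics*, vol. 2, Cambridge University Press, 1999.
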